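\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools}
\usepackage[british]{babel}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}{\renewcommand{\qedsymbol}{$\blacksquare$}\begin{proof}[Proof of claim]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\norm}[1]{\| #1 \|}

\title{Fractional Clique Decompositions in Spectral Expanders}
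\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an $(n,d,\lambda)$-graph has a fractional triangle decomposition as soon as each of its edges lies in at least $100\lambda$ triangles. This is best possible up to the constant, and is the analogue for decompositions of a theorem of Krivelevich, Sudakov, and Szab\'o on fractional triangle factors.

For cliques of any size and uniformity, we show that an approximate fractional decomposition can be corrected to an exact one whenever its links are two-sided spectral expanders. The required expansion and the permitted error depend only on the size of the clique, so the result holds at every density, including for high-dimensional expanders of bounded degree. For triangles, a lower bound on the least eigenvalue of the links suffices, and we show that the critical value is exactly $-(2\sqrt2-1)/4$.
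\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A central problem of design theory is to decide when the edges of a graph or hypergraph can be partitioned into cliques of a given size. For large complete graphs this was solved by Wilson~\cite{wilson}, and for large complete hypergraphs by Keevash~\cite{keevash}. For other hosts, a standard first step is to solve the linear relaxation. A \emph{fractional $K_r^{(k)}$-decomposition} of a $k$-uniform hypergraph (\emph{$k$-graph}) $G$ assigns non-negative weights to the $r$-vertex cliques of $G$ so that the cliques through any one edge have total weight $1$. We omit the superscript when $k=2$.

For dense graphs, results of Haxell and R\"odl~\cite{HR} and of Barber, K\"uhn, Lo, and Osthus~\cite{BKLO} convert fractional decompositions into integral ones. A long line of work on minimum degree conditions has now led to the proof of Nash-Williams' conjecture by Delcourt and Postle~\cite{DP}.

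For sparse graphs, attention has centred on random hosts. Following Delcourt, Kelly, and Postle~\cite{DKP} and Mahabaduge and Simkin~\cite{MS}, Joos and Smith~\cite{JS} found the threshold for fractional clique decompositions of random hypergraphs up to a subpolynomial factor, and Tran~\cite{tran} found it up to a constant factor. Joos and Smith argue via a deterministic criterion, which requires bounded-length paths of cliques to be evenly distributed between pairs of edges. As they note, graphs that are pseudorandom in the usual sense need not satisfy it.

The usual measure of pseudorandomness for sparse graphs is spectral. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices all of whose adjacency eigenvalues, apart from the first, are at most $\lambda$ in absolute value. Partitions of the \emph{vertices} of such graphs into cliques are well understood. Krivelevich, Sudakov, and Szab\'o~\cite{KSS} showed that $\lambda\le\eps d^2/n$ forces a fractional triangle factor, which is optimal by Alon's construction~\cite{alon} of pseudorandom triangle-free graphs. Han, Kohayakawa, and Person~\cite{HKP} obtained fractional $K_r$-factors when $\lambda\le\eps d^{r-1}/n^{r-2}$, and Morris~\cite{morris} obtained $K_r$-factors under the same condition. As far as we know, the corresponding problem for \emph{edges} has remained open. An eigenvalue bound of this strength does not control the number of cliques on an individual edge, so some local assumption has to be made.

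\begin{question}\label{q:main}
Does the eigenvalue condition for fractional clique factors also force a fractional clique decomposition, provided that cliques can be extended in suitably many ways? More generally, is expansion of the links enough, regardless of the density?
\end{question}

We answer both parts affirmatively. For triangles, the local and spectral assumptions merge into a single condition.

\begin{theorem}\label{thm:ndl}
If every edge of an $(n,d,\lambda)$-graph $G$ lies in at least $100\lambda$ triangles, then $G$ has a fractional triangle decomposition.
\end{theorem}

In particular, if every edge lies in at least $\alpha d^2/n$ triangles, then $\lambda\le\alpha d^2/(100n)$ suffices. No upper bound on codegrees is needed. The order of magnitude in Theorem~\ref{thm:ndl} is optimal at essentially every density at which the theorem applies (see Proposition~\ref{prop:sharp}).

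To state our general result, define a \emph{weighted $r$-graph} to be a function $w\colon\cK\to\mathbb{R}_{>0}$ on a finite non-empty family $\cK$ of $r$-sets. For a set $S$, write $w(S)\coloneqq\sum_{K\supseteq S}w(K)$. The \emph{$k$-shadow} $\partial_k\cK$ is the $k$-graph of all $k$-sets contained in a member of $\cK$. If $|S|\le r-2$ and $w(S)>0$, the \emph{link} of $S$ is the weighted graph on $\{u\notin S:w(S\cup\{u\})>0\}$ in which $uu'$ has weight $w(S\cup\{u,u'\})$. By the \emph{eigenvalues} of a link we mean those of its random walk. Call $w$ a \emph{$\lambda$-expander} if in every link, including that of the empty set, all eigenvalues but the first lie in $[-\lambda,\lambda]$. This is the standard notion of a two-sided local spectral expander (see~\cite{DK}).

\begin{theorem}\label{thm:hdx}
For all integers $r>k\ge1$ there exist $\lambda,\eps_0,C>0$ such that the following holds for all $0\le\eps\le\eps_0$. Suppose that the weighted $r$-graph $w\colon\cK\to\mathbb{R}_{>0}$ is a $\lambda$-expander, and that $w(e)=1\pm\eps$ for every $e\in\partial_k\cK$. Then $\partial_k\cK$ has a fractional $K_r^{(k)}$-decomposition $w'$, supported on $\cK$, with $w'(K)=(1\pm C\eps)w(K)$ for every $K\in\cK$.
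\end{theorem}

The constants are independent of the number of vertices and of the degrees. Hence Theorem~\ref{thm:hdx} also applies to expanders of bounded degree, in which most pairs of edges are not joined by any short path of cliques. For $(n,d,\lambda)$-graphs it has the following consequence.

\begin{corollary}\label{cor:cliques}
For every $r\ge3$ there exists $\eps>0$ such that the following holds. Let $G$ be an $(n,pn,\lambda)$-graph with $\lambda\le\eps p^{r-1}n$, in which every clique of order $j$ has $(1\pm\eps)p^jn$ common neighbours, for $2\le j\le r-1$. Then $G$ has a fractional $K_r$-decomposition.
\end{corollary}

For triangles, only the least eigenvalues of the vertex links matter, and we determine exactly how small they may be. Tripartite systems suggest that the critical value should be $-1/2$, but it is slightly larger. Throughout, let
\[
\kappa\coloneqq\frac{2\sqrt2-1}{4}=0.457\ldots
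\]

\begin{theorem}\label{thm:threshold}
The following hold.
\begin{enumerate}[\rm (i)]
\item For every $\beta<\kappa$ there exists $\eps>0$ with this property. Let $w\colon\cK\to\mathbb{R}_{>0}$ be a weighted $3$-graph such that $w(e)=1\pm\eps$ for every $e\in\partial_2\cK$ and every vertex link has least eigenvalue at least $-\beta$. Then $\cK$ supports a fractional triangle decomposition of $\partial_2\cK$.
\item For $\beta=\kappa$ no such $\eps$ exists, even if $w$ is required to be constant.
\end{enumerate}
\end{theorem}

The common difficulty in these results is that eigenvalues control averages, whereas non-negativity has to be checked at every clique. A solution of the linear equations with small $L^2$-norm can be obtained from the approximate Efron--Stein decompositions of~\cite{DDFH,GLL}. Pointwise control has previously been obtained by bounding a fixed linear operator in the supremum norm, as in the work of Dukes~\cite{dukes} and of Joos and Smith~\cite{JS}. Our corrections instead depend non-linearly on the error, and we find them by duality.

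In the rest of this section we state the result behind Theorem~\ref{thm:hdx}. Section~\ref{sect:overview} outlines the proofs, and Section~\ref{sect:expansion} collects the properties of expanders that we use. We prove Theorem~\ref{thm:hdx} and Corollary~\ref{cor:cliques} in Section~\ref{sect:marginals}, and Theorems~\ref{thm:ndl} and~\ref{thm:threshold} in Section~\ref{sect:triangles}.

\subsection{Prescribing marginals}

Let $X=(X_1,\dots,X_r)$ be a random vector on a finite probability space $\Omega$, all of whose points have positive probability. For $S\subseteq[r]$, call a function on $\Omega$ \emph{$S$-measurable} if it is determined by $X_S\coloneqq(X_i)_{i\in S}$, and write $\E_S$ for conditional expectation given $X_S$. For $A,B\subseteq[r]$, define
\[
\rho(A,B)\coloneqq\norm{\E_A\E_B-\E_{A\cap B}},
\]
using the operator norm on $L^2(\Omega)$. This vanishes if the $X_i$ are independent. Following~\cite{GLL}, say that $X$ is a \emph{$\lambda$-product} if $\rho(S\cup\{i\},S\cup\{j\})\le\lambda$ for all $S\subseteq[r]$ and distinct $i,j\in[r]\setminus S$.

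A \emph{consistent $k$-system} is a family $\mathbf g=(g_S)_{S\subseteq[r],\,|S|\le k}$ in which $g_S$ is $S$-measurable and $\E_Tg_S=g_T$ whenever $T\subseteq S$. Write $\norm{\mathbf g}_\infty\coloneqq\max_S\norm{g_S}_\infty$. The conditional expectations of any one function form a consistent system, and we prove a quantitative converse.

\begin{theorem}\label{thm:marginals}
For all integers $r>k\ge0$ there exist $\lambda,C>0$ such that the following holds. If $X$ is a $\lambda$-product and $\mathbf g$ is a consistent $k$-system, then there exists $f\colon\Omega\to\mathbb{R}$ with $\norm{f}_\infty\le C\norm{\mathbf g}_\infty$ and $\E_Sf=g_S$ whenever $|S|\le k$.
\end{theorem}

\subsection*{Notation}
We write $[r]\coloneqq\{1,\dots,r\}$, $x^+\coloneqq\max\{x,0\}$, and $x^-\coloneqq(-x)^+$. The expression $a=b\pm c$ means $|a-b|\le c$. Matrix norms are spectral norms, and $J$ denotes an all-ones matrix.

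\section{Proof overview}\label{sect:overview}

We describe the proof of Theorem~\ref{thm:hdx} for triangles, starting from the simplest possible attempt.

\textbf{The idea:}
Suppose that the weight at each edge $e$ has to be multiplied by $1+g(e)$. We multiply the weight of each triangle $K$ by $1+\sum_{e\subseteq K}g(e)$. The edge $uv$ then receives the intended correction, together with two side effects. These are the averages of $g$ over the neighbours of $u$ in the link of $v$, and over the neighbours of $v$ in the link of $u$. If the side effects are much smaller than $\norm{g}_\infty$, then repeating the procedure removes the error at a geometric rate.

\textbf{Problem 1:}
Expansion can only bring these averages close to the mean of $g$ over a whole link, and this mean need not be small.

\textbf{Solution:}
We correct the total weight at each vertex first, after which all of these means are zero. In general we treat sets in order of size, returning to the smaller sets in every round. This level-by-level scheme is the one used by Joos and Smith~\cite{JS}.

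\textbf{Problem 2:}
A function of mean zero on a sparse expander can equal $1$ on the whole neighbourhood of a vertex. So however small $\lambda$ is, a few side effects can be as large as the original error.

\textbf{Solution:}
We allow each edge to withhold its correction from a small proportion of its triangles. By the minimax theorem, it suffices to choose these triangles against one test function at a time. We split the test function into a flat part, which is controlled by expansion, and a part concentrated on a set which is sparse in the relevant link. An edge withholds its correction from a triangle if the concentrated part is significant there. Applying the expander mixing lemma to each level set shows that this costs very little.

\textbf{Problem 3:}
This argument gives poor constants. It also needs every edge to lie in about the same number of triangles, which Theorem~\ref{thm:ndl} does not assume.

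\textbf{Solution:}
For triangles we work entirely in the dual, and take signed square roots of the dual variables. An inequality in three real variables then turns an eigenvalue bound directly into an $\ell^1$-bound. Edges in an unusual number of triangles form a sparse set in every link, and another level set argument lets us discard them.

\section{Expansion}\label{sect:expansion}

We first translate expansion of links into the language of Theorem~\ref{thm:marginals}. Given a weighted $r$-graph $w\colon\cK\to\mathbb{R}_{>0}$, choose $K\in\cK$ with probability proportional to $w(K)$ and list its elements in a uniformly random order. Call the result $X$ the \emph{random ordered clique} of $w$.

\begin{fact}\label{fact:product}
The random ordered clique of a $\lambda$-expander is a $\lambda$-product.
\end{fact}

\begin{proof}
Let $i,j\notin S$ be distinct. Condition on a value of $X_S$, with underlying set $U$. The probability that $(X_i,X_j)=(u,u')$ is then proportional to $w(U\cup\{u,u'\})$ for $u\ne u'$. So $(X_i,X_j)$ is one step of the stationary random walk on the link of $U$. For any $f$, the function $h\coloneqq\E_{S\cup\{j\}}f-\E_Sf$ is conditionally a function of $X_j$ with mean zero. Applying the eigenvalue bound in each link and averaging, we obtain $\norm{\E_{S\cup\{i\}}h}_2\le\lambda\norm{h}_2\le\lambda\norm{f}_2$.
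\end{proof}

The next estimate is a form of the known bounds for swap walks~\cite{AJT,DD,GLL}. We include its short proof.

\begin{lemma}\label{lem:swap}
If $X$ is a $\lambda$-product, then $\rho(A,B)\le|A\setminus B|\,|B\setminus A|\,\lambda$ for all $A,B\subseteq[r]$.
\end{lemma}

\begin{proof}
We use induction on $|A\setminus B|\,|B\setminus A|$. If this product is $0$ then $\rho(A,B)=0$, and if it is $1$ then the bound holds by assumption. Taking adjoints shows that $\rho$ is symmetric, so we may now assume that $|A\setminus B|\ge2$. Choose $a\in A\setminus B$, and set $A'\coloneqq A\setminus\{a\}$ and $B'\coloneqq A'\cup B$. Then $A\cap B'=A'$, $A'\cap B=A\cap B$, and
\[
\E_A\E_B-\E_{A\cap B}=(\E_A\E_{B'}-\E_{A'})\E_B+(\E_{A'}\E_B-\E_{A\cap B}).
\]
Hence $\rho(A,B)\le\rho(A,B')+\rho(A',B)\le|B\setminus A|\lambda+(|A\setminus B|-1)|B\setminus A|\lambda$.
\end{proof}

We use $\rho$ only through the following mixing inequality, which is immediate from its definition. If $f$ is $A$-measurable and $h$ is $B$-measurable, then
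\begin{equation}\label{eq:mixing}
\bigl|\E[fh]-\E[\E_{A\cap B}f\cdot\E_{A\cap B}h]\bigr|\le\rho(A,B)\norm{f}_2\norm{h}_2.
\end{equation}

\section{Exact marginals in expanders}\label{sect:marginals}

Theorem~\ref{thm:marginals} rests on the following lemma. It lets us change one marginal while barely affecting any value of the others.

\begin{lemma}\label{lem:key}
For all $M\in\mathbb{N}$ and $\eta\in(0,1)$ there exists $\rho_0>0$ such that the following holds. Let $A\subseteq[r]$, and let $\cB$ be a family of at most $M$ subsets of $[r]$ with $\rho(A,B)\le\rho_0$ for all $B\in\cB$. Let $g$ be $A$-measurable, with $\norm{g}_\infty\le1$ and $\E_{A\cap B}g=0$ for all $B\in\cB$. Then there exists $\theta\colon\Omega\to[0,1]$ such that
\[
\norm{1-\E_A\theta}_\infty\le\eta\qquad\text{and}\qquad\norm{\E_B[g\theta]}_\infty\le\eta\quad\text{for all }B\in\cB.
\]
\end{lemma}

We prove the lemma in Section~\ref{sect:key}, iterate it in Section~\ref{sect:iterate}, and return to decompositions in Section~\ref{sect:deduce}.

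\subsection{Proof of key lemma}\label{sect:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Set $R\coloneqq\lceil(2M+2)/\eta\rceil$ and $\rho_0\coloneqq R^{-R-2}$. A \emph{test} consists of a non-negative $A$-measurable function $\psi$ and a $B$-measurable function $\varphi_B$ for each $B\in\cB$, such that $\E\psi+\sum_B\E|\varphi_B|\le1$. Given a test and $\theta\in[0,1]^\Omega$, define
\[
H\coloneqq\E[\psi(1-\theta)]+\sum_{B\in\cB}\E[\varphi_Bg\theta].
\]
If $H\le\eta$ for every test, then $\theta$ is as required. To see this, take one of the test functions to be a normalised indicator of a single value of $X_A$ or $X_B$, with either sign in the latter case, and take the others to be zero.

The tests form a compact convex set, and $H$ is affine both in the test and in $\theta$. By the minimax theorem, it therefore suffices to fix a test and find some $\theta$ with $H\le\eta$.

For $B\in\cB$, let $\mu_B\coloneqq\E_{A\cap B}|\varphi_B|$, and note that $\varphi_B$ vanishes wherever $\mu_B$ does. For fixed $B$, the events $\{R^i\mu_B<|\varphi_B|\le R^{i+1}\mu_B\}$ with $0\le i<R$ are disjoint. So there exists $L\in\{1,R,\dots,R^{R-1}\}$ such that
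\begin{equation}\label{eq:gap}
\sum_{B\in\cB}\E\bigl[|\varphi_B|\,\one\{L\mu_B<|\varphi_B|\le RL\mu_B\}\bigr]\le\frac1R.
\end{equation}
Define
\[
\widetilde\varphi_B\coloneqq\varphi_B\one\{|\varphi_B|\le L\mu_B\},\qquad
Z_B\coloneqq\{|\varphi_B|>RL\mu_B\},\qquad
N\coloneqq\psi+L\sum_{B\in\cB}\mu_B,
\]
and put $\delta\coloneqq1/(RL)$. Then $N$ is $A$-measurable and $\E N\le L$. Both $\widetilde\varphi_B$ and $\one_{Z_B}$ are $B$-measurable, and Markov's inequality gives $\E_{A\cap B}\one_{Z_B}\le\delta$. Now let
\[
W_B\coloneqq Z_B\cap\{|\varphi_B|>\delta N\},
\]
and take $\theta$ to be $0$ on $\bigcup_BW_B$ and $1$ elsewhere.

\begin{claim}
For each $B\in\cB$, we have $\E[N\one_{W_B}]\le1/R+\rho_0L\sqrt R$.
\end{claim}

\begin{claimproof}
For $s>0$, the event $\{N>s\}\cap W_B$ is contained in the intersection of the $A$-measurable event $\{N>s\}$ and the $B$-measurable event $Z_B\cap\{|\varphi_B|>\delta s\}$. By \eqref{eq:mixing}, its probability is at most
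\[
\delta\,\Prob[N>s]+\rho_0\sqrt{\Prob[N>s]\,\Prob[|\varphi_B|>\delta s]}.
\]
Integrating over $s$ and applying the Cauchy--Schwarz inequality, we obtain
\[
\E[N\one_{W_B}]\le\delta\,\E N+\rho_0\sqrt{\E N\cdot\E|\varphi_B|/\delta}\le\frac1R+\rho_0L\sqrt R.\qedhere
\]
\end{claimproof}

Next, apply \eqref{eq:mixing} to $g\sqrt{\mu_B}$ and $\widetilde\varphi_B/\sqrt{\mu_B}$, reading $0/0$ as $0$. Since $\mu_B$ is $(A\cap B)$-measurable, we have $\E_{A\cap B}[g\sqrt{\mu_B}]=0$. The two functions are bounded in absolute value by $\sqrt{\mu_B}$ and $L\sqrt{\mu_B}$ respectively, so
\begin{equation}\label{eq:flat}
\sum_{B\in\cB}|\E[\widetilde\varphi_Bg]|\le\rho_0L\sum_{B\in\cB}\E\mu_B\le\rho_0L.
\end{equation}
The choice of $\theta$ also ensures that $|\varphi_B|\one_{Z_B}\theta\le\delta N$, whence
\begin{equation}\label{eq:high}
\sum_{B\in\cB}\E\bigl[|\varphi_B|\one_{Z_B}\theta\bigr]\le\frac MR.
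\end{equation}

Split each $\varphi_B$ into the three ranges appearing in \eqref{eq:gap}--\eqref{eq:high}. Write $\widetilde\varphi_Bg\theta=\widetilde\varphi_Bg-\widetilde\varphi_Bg(1-\theta)$, and note that $\psi+\sum_B|\widetilde\varphi_B|\le N$. Using the claim in the second step, we conclude that
\[
H\le\frac1R+\rho_0L+\frac MR+\E[N(1-\theta)]
\le\frac{2M+1}{R}+\rho_0L(1+M\sqrt R)\le\frac{2M+2}{R}\le\eta,
\]
where the third step uses $\rho_0L\le R^{-3}$ and $1+M\sqrt R\le R^2$.
\end{proof}

\subsection{The iteration}\label{sect:iterate}

\begin{proof}[Proof of Theorem~\ref{thm:marginals}]
Fix $r$ and use induction on $k$. If $k=0$, take $f$ to be the constant $g_\emptyset$. Now let $k\ge1$, and suppose that the theorem holds for $k-1$ with constants $\lambda',C'$. Set
\[
M\coloneqq\binom rk,\qquad\eta\coloneqq\frac{1}{2M(1+C')},\qquad C\coloneqq2C'+2M(1+C').
\]
Let $\rho_0$ be given by Lemma~\ref{lem:key}, and let $\lambda\coloneqq\min\{\lambda',\rho_0/k^2\}$. By Lemma~\ref{lem:swap}, we have $\rho(A,B)\le\rho_0$ for all $k$-sets $A,B\subseteq[r]$.

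\begin{claim}
For every consistent $k$-system $\mathbf g$ there exists $f$ with $\norm{f}_\infty\le\frac C2\norm{\mathbf g}_\infty$ such that $\norm{g_S-\E_Sf}_\infty\le\frac12\norm{\mathbf g}_\infty$ whenever $|S|\le k$.
\end{claim}

\begin{claimproof}
By scaling, assume that $\norm{\mathbf g}_\infty=1$. The induction hypothesis gives $f'$ with $\norm{f'}_\infty\le C'$ and $\E_Sf'=g_S$ whenever $|S|<k$. For each $k$-set $A$, let $h_A\coloneqq g_A-\E_Af'$. Then $\norm{h_A}_\infty\le1+C'$, and consistency gives $\E_Th_A=0$ for all $T\subsetneq A$.

Apply Lemma~\ref{lem:key} to $h_A/(1+C')$, with $\cB$ consisting of all other $k$-sets, to obtain $\theta_A$. Define $f\coloneqq f'+\sum_Ah_A\theta_A$, so that $\norm{f}_\infty\le C/2$. For each $k$-set $B$, we have
\[
g_B-\E_Bf=h_B(1-\E_B\theta_B)-\sum_{A\ne B}\E_B[h_A\theta_A],
\]
which is at most $M\eta(1+C')=1/2$ in absolute value. The bound for a smaller set $S$ follows by choosing $B\supseteq S$ and applying $\E_S$.
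\end{claimproof}

The remainder $(g_S-\E_Sf)_S$ is again a consistent $k$-system. Applying the claim repeatedly gives functions $f_0,f_1,\dots$ such that $\norm{f_t}_\infty\le2^{-t-1}C\norm{\mathbf g}_\infty$ and
\[
\norm{g_S-\E_S[f_0+\dots+f_t]}_\infty\le2^{-t-1}\norm{\mathbf g}_\infty
\]
for all $t\ge0$ and $|S|\le k$. The sum $\sum_{t\ge0}f_t$ is the required function.
\end{proof}

\subsection{From marginals to decompositions}\label{sect:deduce}

\begin{proof}[Proof of Theorem~\ref{thm:hdx}]
Let $\lambda,C'$ be given by Theorem~\ref{thm:marginals}, and set $C\coloneqq2C'$ and $\eps_0\coloneqq\min\{1/2,1/C\}$. The random ordered clique $X$ of $w$ is a $\lambda$-product by Fact~\ref{fact:product}. For each $k$-set $A\subseteq[r]$, define
\[
g_A\coloneqq\frac{1}{w(\{X_i:i\in A\})}-1.
\]
For $|S|<k$, let $g_S\coloneqq\E_Sg_A$ for any $k$-set $A\supseteq S$. The choice of $A$ is irrelevant, since the law of $X$ is invariant under permuting coordinates. This defines a consistent $k$-system with $\norm{\mathbf g}_\infty\le2\eps$.

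Let $f$ be given by Theorem~\ref{thm:marginals}. For $K\in\cK$, let $\bar f(K)$ be the average of $f$ over the orderings of $K$, and set $w'(K)\coloneqq(1+\bar f(K))w(K)$. Then $w'(K)=(1\pm C\eps)w(K)\ge0$.

Fix $e\in\partial_k\cK$. The event $e\subseteq\{X_1,\dots,X_r\}$ is the disjoint union, over $k$-sets $A$, of the events $\{X_i:i\in A\}=e$. On each of these, $f$ has mean $1/w(e)-1$. Hence
\[
\sum_{K\supseteq e}w'(K)=w(e)\bigl(1+\E[f\mid e\subseteq\{X_1,\dots,X_r\}]\bigr)=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cliques}]
We may assume that $p>0$. All implicit constants depend only on $r$. The assumption on common neighbourhoods holds trivially for $j\le1$. Adding one vertex at a time, we see that every clique of order $j\le r$ lies in $(1\pm O(\eps))c_j$ copies of $K_r$, where $c_j\coloneqq\frac{1}{(r-j)!}\prod_{i=j}^{r-1}p^in$. Give each copy of $K_r$ weight $1/c_2$. The $2$-shadow is then $G$, and each edge has weight $1\pm O(\eps)$. By Theorem~\ref{thm:hdx}, it suffices to show that this weighting is an $O(\eps)$-expander.

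Let $S$ be a clique of order $j\le r-2$, and put $\Delta\coloneqq p^{j+1}n$. Let $A_S$ be the adjacency matrix of the graph induced on the common neighbourhood of $S$. Up to scaling, the link of $S$ has weight matrix $A_S+Y$, where $Y$ is symmetric and $|Y|\le O(\eps)A_S$ entrywise. The row sums of $A_S$ are $(1\pm\eps)\Delta$. So $\norm{Y}=O(\eps\Delta)$, and the diagonal matrix $D$ of row sums of $A_S+Y$ has diagonal entries $(1\pm O(\eps))\Delta$.

If $A_G$ is the adjacency matrix of $G$, then $A_S-pJ$ is a principal submatrix of $A_G-pJ$, and thus has norm at most $\lambda\le\eps\Delta$. Therefore $D^{-1/2}(A_S+Y)D^{-1/2}$ is within $O(\eps)$ of a matrix of rank one. It follows that all but one of the eigenvalues of the link are $O(\eps)$ in absolute value, as required.
\end{proof}

\section{Triangle decompositions}\label{sect:triangles}

In this section we prove Theorem~\ref{thm:threshold}, together with the following local version of Theorem~\ref{thm:ndl}. For a vertex $v$ of a graph $G$, write $d_v$ for its degree and $A_v$ for the adjacency matrix of $G[N(v)]$.

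\begin{theorem}\label{thm:local}
Let $D,\lambda>0$, and let $G$ be a graph with $\norm{A_v-\frac{D}{d_v}J}\le\lambda$ for every non-isolated vertex $v$. If every edge lies in at least $100\lambda$ triangles, then $G$ has a fractional triangle decomposition.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ndl}]
We may assume that $d\ge1$, so that $\lambda>0$. Each $A_v-\frac dnJ$ is a principal submatrix of $A_G-\frac dnJ$, which has norm at most $\lambda$. Hence Theorem~\ref{thm:local} applies with $D\coloneqq d^2/n$.
\end{proof}

\subsection{Square roots of charges}

Let $\cK$ be a family of triples and let $\varphi\colon\partial_2\cK\to\mathbb{R}$. In this section we write $\norm{\varphi}_1\coloneqq\sum_e|\varphi(e)|$, and $\varphi(K)\coloneqq\sum_{e\subseteq K}\varphi(e)$ for $K\in\cK$. Call $\varphi$ a \emph{cover} if $\varphi(K)\ge0$ for all $K\in\cK$. Farkas' lemma gives the following criterion.

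\begin{fact}\label{fact:farkas}
The family $\cK$ supports a fractional triangle decomposition of $\partial_2\cK$ if and only if $\sum_e\varphi(e)\ge0$ for every cover $\varphi$.
\end{fact}

To pass from eigenvalues to $\ell^1$-norms we use the map $\sigma(a)\coloneqq\operatorname{sgn}(a)\sqrt{|a|}$, as in Matou\v{s}ek's extrapolation argument for expander graphs~\cite{matousek}. Define
\[
Q(a,b,c)\coloneqq\sigma(a)\sigma(b)+\sigma(b)\sigma(c)+\sigma(c)\sigma(a).
\]

\begin{lemma}\label{lem:scalar}
Let $a,b,c\in\mathbb{R}$, and write $s\coloneqq|a|+|b|+|c|$ and $Q\coloneqq Q(a,b,c)$. Then
\begin{enumerate}[\rm (i)]
\item $s+3Q\le4|a+b+c|$;
\item for every $\beta<\kappa$ there exists $C_\beta>0$, independent of $a,b,c$, such that $\beta s+Q\le C_\beta|a+b+c|$.
\end{enumerate}
\end{lemma}

\begin{proof}
All quantities are invariant under permuting $a,b,c$ and under negating all three. If $a,b,c\ge0$, then $Q\le s$, which gives (i). Otherwise, we may assume that $(a,b,c)=(x^2,y^2,-z^2)$ with $x,y,z\ge0$. Put $u\coloneqq\sqrt{x^2+y^2}$ and $m\coloneqq x+y$, so that $u\le m\le\sqrt2u$. Then $Q=\frac12(m^2-u^2)-zm$ is convex in $m$, whence
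\begin{equation}\label{eq:Q}
Q\le\max\{-uz,\ \tfrac12u^2-\sqrt2uz\}.
\end{equation}
Since $s=u^2+z^2$ and $a+b+c=u^2-z^2$, part (i) follows from the two estimates
\begin{align*}
u^2+z^2-3uz&\le(u-z)^2\le|u^2-z^2|,\\
\tfrac52u^2+z^2-3\sqrt2uz&\le\tfrac52u(u-z)+z(z-u)\le\tfrac52|u^2-z^2|.
\end{align*}

For (ii), we may assume by homogeneity that $s=1$. If $a+b+c=0$, then $z=u$, and \eqref{eq:Q} gives $Q\le(\frac12-\sqrt2)u^2=-\kappa$. So $|a+b+c|$ does not vanish on the compact set where $s=1$ and $\beta+Q\ge0$. It is therefore bounded away from zero on this set, which suffices.
\end{proof}

We sum these inequalities link by link, as in Garland's method~\cite{garland}. Let $w\colon\cK\to\mathbb{R}_{>0}$ be a weighted $3$-graph, and let $W_v$ be the weight matrix of the link of $v$. Write $Q_\varphi(K)$ for the value of $Q$ at the three values of $\varphi$ on the edges of $K$, and $\sigma_v$ for the vector $(\sigma(\varphi(vu)))_u$. Any two edges of a triangle meet in exactly one vertex, so
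\begin{equation}\label{eq:garland}
\sum_{K\in\cK}w(K)Q_\varphi(K)=\frac12\sum_v\sigma_v^{\mathsf T}W_v\sigma_v.
\end{equation}

\subsection{Existence of decompositions}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i)]
Fix $\beta'\in(\beta,\kappa)$, and set $c\coloneqq(\beta'-\beta)/C_{\beta'}$ and $\eps\coloneqq c/(1+c)$. Let $\varphi$ be a cover, and put $N\coloneqq\sum_ew(e)|\varphi(e)|$. The vertex $u$ has weighted degree $w(vu)$ in the link of $v$, so the eigenvalue assumption gives $\sigma_v^{\mathsf T}W_v\sigma_v\ge-\beta\sum_uw(vu)|\varphi(vu)|$. Hence the right-hand side of \eqref{eq:garland} is at least $-\beta N$. Summing Lemma~\ref{lem:scalar}(ii) over $\cK$ with weights $w$, we obtain
\[
\sum_ew(e)\varphi(e)=\sum_{K\in\cK}w(K)|\varphi(K)|\ge\frac{(\beta'-\beta)N}{C_{\beta'}}\ge c(1-\eps)\norm{\varphi}_1.
\]
Therefore $\sum_e\varphi(e)\ge(c(1-\eps)-\eps)\norm{\varphi}_1=0$, and Fact~\ref{fact:farkas} applies.
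\end{proof}

For Theorem~\ref{thm:local}, we must also deal with edges lying in far too few or far too many triangles.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $G$ has an edge and no isolated vertices. Let $\cK$ be the family of triangles of $G$, and let $t(e)$ be the number of triangles containing $e$. Then $(A_v-\frac D{d_v}J)\one$ has entries $t(vu)-D$, so
\begin{equation}\label{eq:variance}
\sum_{u\in N(v)}(t(vu)-D)^2\le\lambda^2d_v.
\end{equation}
In particular, some edge has $t(e)\le D+\lambda$, and thus $D\ge99\lambda$. Call an edge $e$ \emph{regular} if $|t(e)-D|\le D/10$, and \emph{irregular} otherwise. Let $I_v$ be the set of $u\in N(v)$ for which $vu$ is irregular. By \eqref{eq:variance},
\begin{equation}\label{eq:sparse}
\frac{D}{d_v}|I_v|\le\frac{100\lambda^2}{D}\le\frac32\lambda.
\end{equation}

Let $\varphi$ be a cover. Write $\varphi=\varphi_{\mathrm R}+\varphi_{\mathrm I}$, where the two terms are supported on the regular and irregular edges respectively. Consider the ordered pairs $(e,e')$ of distinct edges in a common triangle such that $e$ is irregular. Let $\Sigma_+$ and $\Sigma_-$ be the sums of $\min\{|\varphi(e)|,|\varphi(e')|\}$ over those pairs with $\varphi(e)>0$ and $\varphi(e)<0$ respectively.

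\begin{claim}
We have $\Sigma_++\Sigma_-\le5\lambda\norm{\varphi}_1$.
\end{claim}

\begin{claimproof}
For a vertex $v$ and $s>0$, let $Y_{v,s}\coloneqq\{u\in N(v):|\varphi(vu)|>s\}$ and $U_{v,s}\coloneqq Y_{v,s}\cap I_v$. By the spectral assumption and \eqref{eq:sparse},
\[
\one_{U_{v,s}}^{\mathsf T}A_v\one_{Y_{v,s}}\le\frac D{d_v}|U_{v,s}||Y_{v,s}|+\lambda\sqrt{|U_{v,s}||Y_{v,s}|}\le\frac52\lambda|Y_{v,s}|.
\]
Integrate over $s$ and sum over $v$. The left-hand side becomes $\Sigma_++\Sigma_-$, while $\sum_v\int_0^\infty|Y_{v,s}|\,ds=2\norm{\varphi}_1$.
\end{claimproof}

We first treat the irregular edges. Suppose that $\varphi(e)<0$ and that $e,e',e''$ form a triangle. Since $\varphi$ is a cover, we have $|\varphi(e')|+|\varphi(e'')|\ge|\varphi(e)|$, and so
\[
|\varphi(e)|\le\min\{|\varphi(e)|,|\varphi(e')|\}+\min\{|\varphi(e)|,|\varphi(e'')|\}.
\]
Summing over all such irregular $e$ and all triangles containing them gives $100\lambda\sum_e\varphi_{\mathrm I}(e)^-\le\Sigma_-$. Hence
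\begin{equation}\label{eq:irregular}
\sum_e\varphi_{\mathrm I}(e)=\norm{\varphi_{\mathrm I}}_1-2\sum_e\varphi_{\mathrm I}(e)^-\ge\norm{\varphi_{\mathrm I}}_1-\frac{2\Sigma_-}{99\lambda}.
\end{equation}

We now turn to the regular edges. Although $\varphi_{\mathrm R}$ need not be a cover, it is close to one. Indeed, for every $K\in\cK$, the inequality $\varphi(K)\ge0$ implies that
\[
\varphi_{\mathrm R}(K)^-\le\min\Bigl\{\sum_{e\subseteq K}\varphi_{\mathrm I}(e)^+,\ \sum_{e'\subseteq K}|\varphi_{\mathrm R}(e')|\Bigr\}\le\sum_{e,e'\subseteq K}\min\{\varphi_{\mathrm I}(e)^+,|\varphi_{\mathrm R}(e')|\}.
\]
Thus $\sum_K\varphi_{\mathrm R}(K)^-\le\Sigma_+$.

Since $J$ is positive semidefinite, each $A_v$ has least eigenvalue at least $-\lambda$. So \eqref{eq:garland}, applied to $\varphi_{\mathrm R}$ with all weights equal to $1$, gives $\sum_KQ_{\varphi_{\mathrm R}}(K)\ge-\lambda\norm{\varphi_{\mathrm R}}_1$. By Lemma~\ref{lem:scalar}(i), it follows that
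\[
\sum_et(e)\varphi_{\mathrm R}(e)=\sum_{K\in\cK}|\varphi_{\mathrm R}(K)|-2\sum_{K\in\cK}\varphi_{\mathrm R}(K)^-\ge\frac14\Bigl(\frac{9D}{10}-3\lambda\Bigr)\norm{\varphi_{\mathrm R}}_1-2\Sigma_+.
\]
Replacing $t(e)$ by $D$ changes the left-hand side by at most $\frac D{10}\norm{\varphi_{\mathrm R}}_1$. Dividing by $D\ge99\lambda$, we obtain
\begin{equation}\label{eq:regular}
\sum_e\varphi_{\mathrm R}(e)\ge\Bigl(\frac18-\frac{3\lambda}{4D}\Bigr)\norm{\varphi_{\mathrm R}}_1-\frac{2\Sigma_+}{D}\ge\frac19\norm{\varphi_{\mathrm R}}_1-\frac{2\Sigma_+}{99\lambda}.
\end{equation}
Adding \eqref{eq:irregular} and \eqref{eq:regular} and using the claim, we conclude that $\sum_e\varphi(e)\ge(\frac19-\frac{10}{99})\norm{\varphi}_1\ge0$. The theorem follows from Fact~\ref{fact:farkas}.
\end{proof}

\subsection{Constructions}

The constant $\kappa$ arises in Lemma~\ref{lem:scalar} from triples of the form $(a,-a/2,-a/2)$. To show that it is optimal, we use such triples at many different scales.

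\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii)]
Let $\eps\in(0,1)$, put $\eta\coloneqq\eps/4$, and fix an even integer $m>1/\eta$. Define a symmetric function $\Theta$ on $\{0,\dots,m\}^3$ by
\[
\Theta(j,j+1,j+1)\coloneqq2^j\quad(0\le j<m),\qquad\Theta(0,0,0)\coloneqq1,\qquad\Theta(m,m,m)\coloneqq2^m,
\]
with $\Theta$ vanishing on all triples which are not permutations of these. Let $\Gamma(a,b)\coloneqq\sum_c\Theta(a,b,c)$, so that $\sum_b\Gamma(a,b)=2^{a+1}$ for every $a$. The matrix $P$ with entries $\Gamma(a,b)/\sqrt{2^{a+1}2^{b+1}}$ is tridiagonal. Its diagonal is $(\frac12,\frac14,\dots,\frac14,\frac34)$, and the entries next to the diagonal equal $\frac1{2\sqrt2}$. The adjacency matrix of a finite path has norm less than $2$, so every eigenvalue of $P$ is strictly greater than $\frac14-\frac1{\sqrt2}=-\kappa$.

Let $q_j\coloneqq2^{j+1}(1-(-1)^j\eta)/Z$, where $Z$ is chosen so that $\sum_jq_j=1$. Colour the edges of $K_n$ independently, using colour $j$ with probability $q_j$. Fix a small constant $\gamma>0$. Form $\cK$ by keeping each triangle, independently, with probability $\gamma\,\Theta(a,b,c)/(Zq_aq_bq_c)$, where $a,b,c$ are the colours of its edges. Give every member of $\cK$ weight $1/(\gamma n)$. We verify three properties, each of which holds with probability tending to $1$ as $n\to\infty$.

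Firstly, an edge of colour $a$ has expected weight $(1+o(1))/(1-(-1)^a\eta)$. By Chernoff's bound, $w(e)=1\pm\eps$ for every edge $e$ of $K_n$.

Secondly, fix $v$ and condition on the colours of the edges at $v$. We may assume that these split the other vertices into classes of sizes $(q_a+o(1))n$. The edges of the link of $v$ are now independent, and appear between classes $a$ and $b$ with probability $\gamma\,\Gamma(a,b)/(Zq_aq_b)$. A symmetric matrix with independent, bounded, centred entries has norm $O(\sqrt n)$, except with exponentially small probability. Applying this to the link, and Chernoff's bound to its degrees, we see that each of its eigenvalues is within $o(1)$ of $0$ or of an eigenvalue of $P$. So every vertex link has least eigenvalue greater than $-\kappa$.

Finally, let $\varphi(e)\coloneqq(-1/2)^j$ for each edge $e$ of colour $j$. This is a cover, by the definition of $\Theta$ and because $m$ is even. However,
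\[
\sum_{j=0}^mq_j(-1/2)^j=\frac{2-2\eta(m+1)}{Z}<0,
\]
so $\sum_e\varphi(e)<0$. By Fact~\ref{fact:farkas}, the family $\cK$ supports no fractional triangle decomposition.
\end{proof}

It remains to show that Theorem~\ref{thm:ndl} is optimal. Its hypothesis forces $d^2/n\ge99\lambda$. Since $\lambda=\Omega(\sqrt d)$ for $d\le n/2$, the density is then $\Omega(n^{-1/3})$. The following examples have densities ranging from a constant down to order $(\log n/n)^{1/3}$.

\begin{proposition}\label{prop:sharp}
There exists $c>0$ such that the following holds. Let $a$ be sufficiently large and not divisible by $3$, and let $n=2^{3a+b}$, where $2^b\ge\log n$. Then there is an $(n,d,\lambda)$-graph with $d=\Theta(2^{-a}n)$ which has no fractional triangle decomposition, although each of its edges lies in at least $c\lambda$ triangles.
\end{proposition}

\begin{proof}
Alon~\cite{alon} constructed a triangle-free Cayley graph on $\mathbb{F}_2^{3a}$ of degree $\Theta(4^a)$ whose non-trivial eigenvalues are $O(2^a)$. Let $S_0$ be its generating set, and put $S\coloneqq S_0\times\mathbb{F}_2^b$ and $p\coloneqq|S|/n=\Theta(2^{-a})$. Then $S$ generates a triangle-free Cayley graph on $\mathbb{F}_2^{3a+b}$. Its non-trivial eigenvalues are $O(2^{a+b})$, and $p|S|=\Theta(2^{a+b})$.

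Let $T$ contain each non-zero element of $\mathbb{F}_2^{3a+b}$ independently with probability $p/10$, and let $G$ be the Cayley graph of $S\cup T$. By Chernoff's and Bernstein's inequalities and a union bound, the following hold with positive probability.
\begin{enumerate}[\rm (a)]
\item $|T|\le|S|/5$.
\item For every $s\ne0$, at least $p|S|/20$ elements $x\in S$ satisfy $x+s\in T$.
\item For every non-trivial character $\chi$, the sum $\sum_{x\in T\setminus S}\chi(x)$ is within $O(\sqrt{|S|\log n})=O(2^{a+b})$ of its mean $-\frac p{10}(1+\sum_{x\in S}\chi(x))$.
\end{enumerate}
By (c) we may take $\lambda=O(2^{a+b})$, and by (b) every edge lies in $\Omega(2^{a+b})$ triangles. Every triangle contains an edge generated by $T\setminus S$, and by (a) there are fewer than $e(G)/3$ such edges. A fractional triangle decomposition would have total weight $e(G)/3$, so none exists.
\end{proof}

\section{Concluding remarks}

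For $r\ge4$, Corollary~\ref{cor:cliques} requires common neighbourhoods of cliques to have nearly their expected sizes, whereas for triangles a lower bound suffices. We expect that agreement up to any constant factor is enough in general.

\begin{conjecture}
For all $r\ge4$ and $\alpha\in(0,1)$ there exists $\eps>0$ such that the following holds. Let $G$ be an $(n,pn,\lambda)$-graph with $\lambda\le\eps p^{r-1}n$, in which every clique of order $j\le r-1$ has between $\alpha p^jn$ and $p^jn/\alpha$ common neighbours. Then $G$ has a fractional $K_r$-decomposition.
\end{conjecture}

It would also be interesting to find the optimal expansion in Theorem~\ref{thm:hdx}. Our value of $\lambda$ is very small, because of the choice of scale in \eqref{eq:gap} and the induction on $k$. Theorem~\ref{thm:threshold} suggests that the truth may be far larger.

Finally, all of our decompositions are fractional. The proofs use the ordering of the real numbers throughout, and give no information about the divisibility obstructions that an integral version would have to exclude.

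\section*{AI declaration}
The proofs and text of this paper were produced by an AI system.

\end{document}
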